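\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\spin}{\mathfrak{s}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\inj}{\mathrm{inj}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\etas}{\eta_{\mathrm{sign}}}
\newcommand{\etad}{\eta_{\mathrm{Dir}}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\HMt}{\check{\mathit{HM}}}
\newcommand{\HMb}{\overline{\mathit{HM}}}

\begin{document}

\title{Geodesic reflections and Fr\o yshov invariants of hyperbolic three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lin and Lipnowski used several Selberg trace formulas to bound the Fr\o yshov invariants of a minimal hyperbolic $L$-space effectively in terms of its volume and injectivity radius. We give a short proof of their theorem that uses no trace formula. Because the geodesic reflection of a three-dimensional ball reverses orientation, each of the relevant eta invariants is an average of signed counts of finitely many eigenvalues, and Green's identity on the same ball bounds these counts. The resulting constant has a closed form and can be checked by hand. In the range of the Hodgson--Weeks census it is $7223$, in place of $67658$.
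\end{abstract}
\maketitle

\section*{Introduction}

By Mostow rigidity, the volume and injectivity radius of a closed hyperbolic three-manifold are topological invariants, and one would like to know what they say about its Floer homology. A natural test case is the Fr\o yshov invariant $h(Y,\spin)\in\mathbb{Q}$ of a spin$^c$ rational homology sphere \cite[Chapter 39]{KM}. Lin and Lipnowski \cite{LL2} asked for an effective bound on $|h(Y,\spin)|$ in terms of these two quantities. They obtained one for \textit{minimal hyperbolic $L$-spaces}, that is, hyperbolic rational homology spheres on which the Seiberg--Witten equations for the hyperbolic metric have no irreducible solutions after any sufficiently small perturbation. By \cite{LL1}, this class contains every hyperbolic rational homology sphere whose first eigenvalue on coexact $1$-forms satisfies $\lambda_1^*>2$.

The purpose of this paper is to give a simple proof of their bound, in the following form.

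\begin{thm}\label{main}
Let $Y$ be a minimal hyperbolic $L$-space with $\vol(Y)<V$ and $\inj(Y)>\varepsilon$. Then every spin$^c$ structure $\spin$ on $Y$ satisfies
\begin{equation*}
|h(Y,\spin)|\leq K_{V,\varepsilon}:=\frac{15}{4}\cdot\frac{V}{\min\{1,\varepsilon\}^3}.
\end{equation*}
In particular, if $\vol(Y)<6.5$ and $\inj(Y)>0.15$, then $|h(Y,\spin)|<7223$.
\end{thm}

This contains \cite[Theorem 0.1]{LL2}, where the constant in the second assertion is $67658$.\footnote{Numbering and constants from \cite{LL2} refer to the arXiv version of May 2021. That paper also computes the Fr\o yshov invariants of the Seifert--Weber space, a separate result which is not treated here.} As in \cite{LL2}, one first reduces to the eta invariants $\etas$ of the odd signature operator and $\etad$ of the Dirac operator $D_{B_0}$, where $B_0$ is a spin$^c$ connection with flat determinant. For these we prove the following.

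\begin{thm}\label{etabound}
Let $Y$ be a closed oriented hyperbolic three-manifold, and let $0<r\leq1$ with $r<\inj(Y)$. Then, for every spin$^c$ connection $B_0$ with flat determinant,
\begin{equation*}
|\etas|\leq\frac{10\,\vol(Y)}{r^3},\qquad |\etad|+\dim\ker D_{B_0}\leq\frac{5\,\vol(Y)}{r^3}.
\end{equation*}
\end{thm}

The corresponding estimates in \cite{LL2} rest on five trace formulas: even and odd ones for coexact $1$-forms and for spinors, derived from the representation theory of a subgroup of $\mathrm{GL}_2(\mathbb{C})$, and the classical one for functions. They express each eta invariant as a sum over eigenvalues plus a sum over closed geodesics. Bounding these sums takes three local Weyl laws, a count of the small eigenvalues on functions, and some numerical integration.

Our argument takes place in a single embedded ball, treats both operators at once, and has two steps.
\begin{itemize}
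\item Until it leaves the ball, a wave emitted from the center is reversed in time by the geodesic reflection. This forces the eta invariant to be a weighted average, over $\Lambda$, of the finite sums $\sum_{|\lambda_j|\leq\Lambda}\sgn(\lambda_j)$. No closed geodesics appear.
\item Green's identity on the ball bounds the number of eigenvalues in $[-\Lambda,\Lambda]$ by a quartic polynomial in $\Lambda$. This is cruder than Weyl's law, but it suffices because the weight has a small fourth moment.
\end{itemize}

Several of the ideas have earlier sources. The reduction to eta invariants follows \cite[Section 1]{LL2}, and the same combination of eta invariants appears in \cite{Nic,Man}. The Mellin transform computation in Proposition \ref{average} is that of \cite[Section 4]{LL2}, applied to a test function of small support. Such functions are used in \cite{LL2} for the local Weyl laws, but not for the eta invariants. The vanishing which we deduce from the reflection is, after integration over $Y$, the case of their odd trace formulas in which the geodesic sum is empty; compare also \cite{Mil,MS}. Studying functions of an operator through finite propagation speed is the method of Cheeger, Gromov and Taylor \cite{CGT}, and counting eigensections through pointwise bounds is a standard device, see Li \cite{Li}.

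Bounds $|\eta|\leq C\cdot\vol$ under bounded geometry, with an unspecified $C$, are due to Cheeger and Gromov \cite{CG} for the signature operator and to Ramachandran \cite{Ram} for Dirac operators. They give no numerical constant, and we do not use them. Finally, Lin \cite{Lin} has bounded $|h|$ for arbitrary hyperbolic rational homology spheres, given in addition a lower bound on $\lambda_1^*$. His proof takes the estimates of \cite{LL2} as input.

\medskip
\textit{Note for the reader.} No result of \cite{LL2} is used. Floer homology and the index theorem enter only in Proposition \ref{froyeta}. The proof of Theorem \ref{etabound} needs just the three textbook facts listed in Subsection \ref{operators}.

\medskip
\textit{Plan of the paper.} Section \ref{background} fixes notation and reduces Fr\o yshov invariants to eta invariants. Sections \ref{continuation} and \ref{weyl} carry out the two steps above, and Section \ref{bounds} combines them.

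\section{Preliminaries on eta and Fr\o yshov invariants}\label{background}

Throughout, $Y$ is a closed, connected, oriented hyperbolic three-manifold, $\inj_x$ is its injectivity radius at a point $x$, and $\|\cdot\|$ is the $L^2$ norm.

\subsection{The two operators}\label{operators}
The letter $D$ denotes either of the following self-adjoint operators, acting on sections of a Hermitian bundle $E$ of rank $n$:
\begin{itemize}
\item the Dirac operator $D_{B_0}$ on a spinor bundle $S$, with $n=2$;
\item the odd signature operator $(\alpha,f)\mapsto(\ast d\alpha+df,\,d^*\alpha)$ on complex valued forms in $\Omega^1\oplus\Omega^0$, with $n=4$. Its square is the Hodge Laplacian.
\end{itemize}
We use the following standard facts, for which see \cite{Roe}.
\begin{enumerate}
\item[(a)] There is an orthonormal basis of smooth eigensections $\psi_j$, with real eigenvalues $\lambda_j$. The number of $j$ with $|\lambda_j|\leq\Lambda$, and each $C^k$ norm of the corresponding $\psi_j$, grow at most polynomially in $\Lambda$.
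\item[(b)] (Weitzenb\"ock formula.) We have $\nabla^*\nabla=D^2+R$, where $R$ is $3/2$ on spinors, $2$ on $1$-forms and $0$ on functions. Hence $\|\nabla^*\nabla\psi\|\leq\|D^2\psi\|+2\|\psi\|$.
\item[(c)] (Unit propagation speed.) For a distributional section $v_0$, the unique solution $e^{i\tau D}v_0$ of $\partial_\tau v=iDv$ with initial value $v_0$ is supported within distance $|\tau|$ of the support of $v_0$.
\end{enumerate}
The eta invariant $\eta$ of $D$ is the value at $s=0$ of the meromorphic continuation of
\begin{equation*}
\eta(s)=\sum_{\lambda_j\neq0}\sgn(\lambda_j)\,|\lambda_j|^{-s},\qquad\mathrm{Re}(s)\gg0.
\end{equation*}
In the two cases it is denoted by $\etad$ and $\etas$.

\subsection{The reduction to eta invariants}
For a rational homology sphere, $-2h(Y,\spin)$ is the lowest degree in which the map $i_*:\HMb_*(Y,\spin)\to\HMt_*(Y,\spin)$ of \cite{KM} has nonzero image. Since only an inequality is needed, we do not have to determine any signs or to rule out harmonic spinors.

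\begin{prop}\label{froyeta}
If $Y$ is a minimal hyperbolic $L$-space and $B_0$ is a connection for $\spin$ with flat determinant, then
\begin{equation*}
|h(Y,\spin)|\leq\frac{|\etad|+\dim\ker D_{B_0}}{2}+\frac{|\etas|}{8}.
\end{equation*}
\end{prop}

\begin{proof}
Choose a small admissible perturbation $\mathfrak{q}$. We recall the description of the reducibles from \cite[Sections 22.7 and 36.1]{KM}. As $b_1(Y)=0$, there is a single reducible solution up to gauge. The perturbed Dirac operator $D_{\mathfrak{q}}$ there is invertible with simple spectrum, and tends to $D_{B_0}$ as $\mathfrak{q}\to0$. Its eigenvalues index the generators of the complex for $\HMb$, and its positive eigenvalues index generators $\mathfrak{b}_0,\mathfrak{b}_1,\dots$ of the complex for $\HMt$. In both complexes, consecutive generators differ in degree by $2$. There are no irreducible generators by hypothesis, so both differentials vanish and $i_*$ is onto. Therefore $-2h(Y,\spin)=\gr^{\mathbb{Q}}(\mathfrak{b}_0)$.

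Let $(W,\spin_W)$ be a spin$^c$ cobordism from the round $S^3$ to $(Y,\spin)$. Give it a metric and a spin$^c$ connection $A$ which are products near the boundary, with $A$ restricting to the spin connection on $S^3$ and to $B_0$ on $Y$. By definition \cite[Section 28.3]{KM},
\begin{equation*}
\gr^{\mathbb{Q}}(\mathfrak{b}_0)=-\gr(\mathfrak{a}_0,W,\mathfrak{b}_0)+\frac{c_1(\spin_W)^2-2\chi(W)-3\sigma(W)}{4},
\end{equation*}
where $\mathfrak{a}_0$ is the lowest generator on $S^3$ and $\gr(\mathfrak{a}_0,W,\mathfrak{b}_0)$ is the index of the gauge-fixed linearized equations. At a reducible configuration these split in two. One summand is $d^*+d^+$, of index $-(\chi(W)+\sigma(W))/2$ \cite[Section 25.4]{KM}. The other is $D_A^+$, with the spectral boundary condition given on $Y$ by $D_{\mathfrak{q}}$. If $\ind_{\mathfrak{q}}$ denotes its complex index, so that its real index is $2\,\ind_{\mathfrak{q}}$, we get
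\begin{equation}\label{hindex}
h(Y,\spin)=\ind_{\mathfrak{q}}-\frac{c_1(\spin_W)^2-\sigma(W)}{8}.
\end{equation}

Put $k=\dim\ker D_{B_0}$, and let $\ind_0$ be the index of $D_A^+$ with the unperturbed Atiyah--Patodi--Singer boundary condition. The index theorem \cite{APS} gives
\begin{equation*}
\ind_0=\frac{c_1(\spin_W)^2}{8}-\frac{1}{24}\int_Wp_1-\frac{k}{2}\pm\frac{\etad}{2},
\qquad
\sigma(W)=\frac13\int_Wp_1\pm\etas,
\end{equation*}
with signs depending on orientation conventions. The round sphere contributes nothing, since its spectra are symmetric and it has no harmonic spinors. The condition defining $\ind_0$ requires the boundary component in $\ker D_{B_0}$ to vanish. A small perturbation moves these $k$ eigenvalues off zero and changes the sign of no other eigenvalue, so $\ind_{\mathfrak{q}}=\ind_0+m$ with $0\leq m\leq k$. Substituting in (\ref{hindex}),
\begin{equation*}
h(Y,\spin)=\Big(m-\frac k2\Big)\pm\frac{\etad}{2}\pm\frac{\etas}{8},
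\end{equation*}
and $|m-k/2|\leq k/2$.
\end{proof}

\section{The eta invariant via geodesic reflections}\label{continuation}

In this section we write $\eta$ as a convergent sum over the spectrum.

\subsection{The test function}
Fix a real even function $\varphi\in C_c^\infty(-1,1)$ whose Fourier transform $F(u)=\int\varphi(\tau)e^{i\tau u}\,d\tau$, a real even Schwartz function, satisfies
\begin{equation}\label{moments}
\int_0^\infty F(u)^2\,du=1,\qquad\int_0^\infty u^4F(u)^2\,du\leq36.
\end{equation}
Such a function exists. The first condition is a normalization, and by Plancherel's theorem the second then reads $\|\varphi''\|^2\leq36\|\varphi\|^2$. The function $(1-\tau^2)^2$ on $[-1,1]$, extended by zero, has two derivatives in $L^2$, and for it
\begin{equation*}
\frac{\|\varphi''\|^2}{\|\varphi\|^2}=\frac{128/5}{256/315}=\frac{63}{2}<36.
\end{equation*}
The strict inequality survives when we shrink the support slightly and mollify.

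\subsection{Reflecting waves}
Let $x\in Y$ and $r<\inj_x$, and let $\ball$ be the open ball of radius $r$ about $x$. The geodesic reflection $\iota(\exp_xv)=\exp_x(-v)$ is an isometry of $\ball$. It reverses orientation, because the dimension is odd.

\begin{lemma}\label{lift}
The reflection $\iota$ lifts to a unitary bundle map $J$ of $E|_{\ball}$ whose action on sections satisfies $DJ=-JD$.
\end{lemma}

\begin{proof}
For the odd signature operator take $J(\alpha,f)=(\iota^*\alpha,-\iota^*f)$. This works because $\iota^*$ commutes with $d$ and $d^*$ and anticommutes with $\ast$.

For spinors, let $\rho$ be Clifford multiplication. Give $S'=\iota^*S$ the pulled back connection and the multiplication $\rho'(v)=-\rho(\iota_*v)$, so that its Dirac operator satisfies $D'\iota^*=-\iota^*D$. Pulling back by $\iota$ and negating $\rho$ each change the sign of $\rho(e_1)\rho(e_2)\rho(e_3)$ on an oriented orthonormal frame. Hence $S'$ is a spinor bundle for the original orientation, and the Clifford linear maps $S'\to S$ form a Hermitian line bundle with connection. This bundle is flat, since its square is $\mathrm{Hom}(\det S',\det S)$. Over $\ball$ it therefore has a parallel unitary section $\Phi$. Then $D\Phi=\Phi D'$, and we take $J=\Phi\circ\iota^*$.
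\end{proof}

\begin{prop}\label{vanishing}
For $0<t\leq r<\inj_x$ we have
\begin{equation*}
\theta_x(t):=\sum_j\lambda_jF(t\lambda_j)^2\,|\psi_j(x)|^2=0.
\end{equation*}
\end{prop}

\begin{proof}
For $e\in E_x$, let $\delta_e=\sum_j\langle e,\psi_j(x)\rangle\psi_j$ be the delta section at $x$ with value $e$, and set
\begin{equation*}
\xi_e=\int\varphi(\tau)\,e^{i\tau tD}\delta_e\,d\tau=\sum_jF(t\lambda_j)\langle e,\psi_j(x)\rangle\,\psi_j.
\end{equation*}
This section is smooth by (a), and compactly supported in $\ball$ by (c). For any orthonormal basis $\{e_a\}$ of $E_x$,
\begin{equation}\label{basis}
\theta_x(t)=\sum_a\langle D\xi_{e_a},\xi_{e_a}\rangle_{L^2}.
\end{equation}
For $|\tau|<r$ the wave $e^{i\tau D}\delta_e$ is compactly supported in $\ball$, so we can apply $J$ to it. By Lemma \ref{lift}, the result solves $\partial_\tau v=-iDv$ with initial value $\delta_{Je}$, and so equals $e^{-i\tau D}\delta_{Je}$. As $\varphi$ is even, it follows that $J\xi_e=\xi_{Je}$. Therefore
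\begin{equation*}
\langle D\xi_{Je},\xi_{Je}\rangle_{L^2}=-\langle JD\xi_e,J\xi_e\rangle_{L^2}=-\langle D\xi_e,\xi_e\rangle_{L^2}.
\end{equation*}
Applying (\ref{basis}) to the two orthonormal bases $\{e_a\}$ and $\{Je_a\}$ gives $\theta_x(t)=-\theta_x(t)$.
\end{proof}

\subsection{Analytic continuation}
The vanishing lets us discard the part of the Mellin transform where regularization would be needed.

\begin{prop}\label{average}
For $0<r<\inj(Y)$,
\begin{equation*}
\eta=\sum_{\lambda_j\neq0}\sgn(\lambda_j)\int_{r|\lambda_j|}^\infty F(u)^2\,du.
\end{equation*}
\end{prop}

\begin{proof}
Let $\theta(t)=\int_Y\theta_x(t)\,dx=\sum_j\lambda_jF(t\lambda_j)^2$. For $a\geq0$ and $\mathrm{Re}(s)$ large, the substitution $u=t|\lambda_j|$ in each term gives
\begin{equation}\label{mellin}
\int_a^\infty\theta(t)\,t^s\,dt=\sum_{\lambda_j\neq0}\sgn(\lambda_j)\,|\lambda_j|^{-s}\int_{a|\lambda_j|}^\infty F(u)^2u^s\,du,
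\end{equation}
with absolute convergence by (a). By Proposition \ref{vanishing}, the left side is the same for $a=0$ and for $a=r$. For $a=0$ the right side is $\eta(s)\int_0^\infty F(u)^2u^s\,du$, and the second factor is holomorphic on $\mathrm{Re}(s)>-1$ with value $1$ at $s=0$. For $a=r$ the right side is an entire function of $s$, by (a) and the rapid decay of $F$. Continuing to $s=0$ proves the formula.
\end{proof}

\section{An effective eigenvalue count}\label{weyl}

We now bound the functions
\begin{equation*}
N_x(\Lambda)=\sum_{|\lambda_j|\leq\Lambda}|\psi_j(x)|^2,\qquad N(\Lambda)=\int_YN_x(\Lambda)\,dx=\#\{j:|\lambda_j|\leq\Lambda\}.
\end{equation*}
The only input is a Sobolev inequality with explicit constants.

\begin{lemma}\label{sobolev}
If $0<r<\inj_x$, then every smooth section $\psi$ of $E$ satisfies
\begin{equation*}
|\psi(x)|\leq\frac{1}{\sqrt{\pi r^3}}\Big(\|\psi\|+\frac{r^2}{\sqrt{20}}\,\|\nabla^*\nabla\psi\|\Big).
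\end{equation*}
\end{lemma}

\begin{proof}
Let $\ell$ be the distance from $x$, and consider on $\ball$ the positive functions
\begin{equation*}
G=\frac{(1-\ell/r)^2}{4\pi\sinh\ell},\qquad H=\frac{1}{2\pi r^2\sinh\ell}.
\end{equation*}
The sphere of radius $\ell$ has area $4\pi\sinh^2\ell$, so $\|H\|^2=1/(\pi r^3)$ and $\|G\|^2=r/(20\pi)$. On radial functions, $\Delta=d^*d$ is given by $\Delta f=f-(f\sinh\ell)''/\sinh\ell$, whence $\Delta G=G-H$ away from $x$. Moreover, $G$ has the singularity $1/(4\pi\ell)$ at $x$, and both $G$ and $dG$ vanish on $\partial\ball$. For smooth $w\geq0$, Green's identity therefore gives
\begin{equation*}
w(x)=\int_{\ball}(H-G)\,w+\int_{\ball}G\,\Delta w\leq\int_{\ball}Hw+\int_{\ball}G\,\Delta w.
\end{equation*}
Take $w=(|\psi|^2+\kappa)^{1/2}$ with $\kappa>0$. Since $|dw|\leq|\nabla\psi|$, we have Kato's inequality
\begin{equation*}
w\,\Delta w=\mathrm{Re}\langle\nabla^*\nabla\psi,\psi\rangle-|\nabla\psi|^2+|dw|^2\leq w\,|\nabla^*\nabla\psi|.
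\end{equation*}
Letting $\kappa\to0$ and using Cauchy--Schwarz, $|\psi(x)|\leq\|H\|\,\|\psi\|+\|G\|\,\|\nabla^*\nabla\psi\|$.
\end{proof}

\begin{prop}\label{count}
If $0<r\leq1$ and $r<\inj_x$, then for all $u\geq0$
\begin{equation*}
N_x(u/r)\leq\frac{n}{\pi r^3}\Big(1+\frac{u^2+2}{\sqrt{20}}\Big)^2.
\end{equation*}
\end{prop}

\begin{proof}
For $\psi$ in the span of the $\psi_j$ with $|\lambda_j|\leq u/r$, fact (b) gives $r^2\|\nabla^*\nabla\psi\|\leq(u^2+2)\|\psi\|$. By Lemma \ref{sobolev}, evaluation at $x$ is a linear map from this span to $E_x$ of norm at most $(\pi r^3)^{-1/2}\big(1+(u^2+2)/\sqrt{20}\big)$. Its squared Hilbert--Schmidt norm is $N_x(u/r)$, and this is at most $n=\dim E_x$ times its squared norm.
\end{proof}

\section{Geometric bounds for eta and Fr\o yshov invariants}\label{bounds}

It remains to average the count of Section \ref{weyl} against the weight of Section \ref{continuation}.

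\subsection{Proof of Theorem \ref{etabound}}
Take absolute values in Proposition \ref{average}, and add $1=\int_0^\infty F(u)^2\,du$ for each zero eigenvalue. Using Proposition \ref{count}, we obtain
\begin{align*}
|\eta|+\dim\ker D&\leq\sum_j\int_{r|\lambda_j|}^\infty F(u)^2\,du=\int_0^\infty N(u/r)\,F(u)^2\,du\\
&\leq\frac{n\,\vol(Y)}{\pi r^3}\int_0^\infty\Big(1+\frac{u^2+2}{\sqrt{20}}\Big)^2F(u)^2\,du.
\end{align*}
By (\ref{moments}), $F(u)^2\,du$ is a probability measure on $[0,\infty)$ for which $u^2$ has $L^2$ norm at most $6$. By the triangle inequality, the last integral is at most
\begin{equation*}
\Big(1+\frac{8}{\sqrt{20}}\Big)^2<(2.8)^2=7.84<\frac{5\pi}{2}.
\end{equation*}
Hence $|\eta|+\dim\ker D\leq\frac52\,n\,\vol(Y)/r^3$. The cases $n=4$ and $n=2$ give the two inequalities. \qed

\subsection{Proof of Theorem \ref{main}}
Put $r=\min\{1,\varepsilon\}$. By Proposition \ref{froyeta} and Theorem \ref{etabound},
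\begin{equation*}
|h(Y,\spin)|\leq\Big(\frac52+\frac{10}{8}\Big)\frac{\vol(Y)}{r^3}\leq\frac{15\,V}{4r^3}.
\end{equation*}
For $V=6.5$ and $\varepsilon=0.15$, the right side is $97.5/0.0135<7223$. \qed

\begin{remark}
Since Propositions \ref{vanishing} and \ref{count} are pointwise, the radius may vary with the point. Let $r(x)=c\min\{1,\inj_x\}$ with $0<c<1$. By Proposition \ref{vanishing} and (\ref{mellin}) at $s=0$, we have $\eta=\int_Y\int_{r(x)}^\infty\theta_x(t)\,dt\,dx$, and so
\begin{equation*}
|\eta|+\dim\ker D\leq\int_Y\int_0^\infty N_x\big(u/r(x)\big)F(u)^2\,du\,dx\leq\frac{5n}{2}\int_Y\frac{dx}{r(x)^3}.
\end{equation*}
Letting $c\to1$, every minimal hyperbolic $L$-space satisfies
\begin{equation*}
|h(Y,\spin)|\leq\frac{15}{4}\int_Y\frac{dx}{\min\{1,\inj_x\}^3}.
\end{equation*}
In this form, a short geodesic affects the bound only through the thin tube around it.
\end{remark}

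\begin{thebibliography}{99}

\bibitem{APS} M. F. Atiyah, V. K. Patodi, I. M. Singer. \emph{Spectral asymmetry and Riemannian geometry. I.} Math. Proc. Cambridge Philos. Soc. 77 (1975), 43--69.

\bibitem{CG} J. Cheeger, M. Gromov. \emph{Bounds on the von Neumann dimension of $L^2$-cohomology and the Gauss--Bonnet theorem for open manifolds.} J. Differential Geom. 21 (1985), 1--34.

\bibitem{CGT} J. Cheeger, M. Gromov, M. Taylor. \emph{Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds.} J. Differential Geom. 17 (1982), 15--53.

\bibitem{KM} P. Kronheimer, T. Mrowka. \emph{Monopoles and three-manifolds.} New Mathematical Monographs, 10. Cambridge University Press, 2007.

\bibitem{Li} P. Li. \emph{On the Sobolev constant and the $p$-spectrum of a compact Riemannian manifold.} Ann. Sci. \'Ecole Norm. Sup. (4) 13 (1980), 451--468.

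\bibitem{Lin} F. Lin. \emph{Homology cobordism and the geometry of hyperbolic three-manifolds.} arXiv:2212.06910.

\bibitem{LL1} F. Lin, M. Lipnowski. \emph{The Seiberg--Witten equations and the length spectrum of hyperbolic three-manifolds.} J. Amer. Math. Soc. 35 (2022), 233--293.

\bibitem{LL2} F. Lin, M. Lipnowski. \emph{Closed geodesics and Fr\o yshov invariants of hyperbolic three-manifolds.} J. Eur. Math. Soc. 27 (2025), 4201--4281. arXiv:2105.04675.

\bibitem{Man} C. Manolescu. \emph{Seiberg--Witten--Floer stable homotopy type of three-manifolds with $b_1=0$.} Geom. Topol. 7 (2003), 889--932.

\bibitem{Mil} J. Millson. \emph{Closed geodesics and the $\eta$-invariant.} Ann. of Math. (2) 108 (1978), 1--39.

\bibitem{MS} H. Moscovici, R. Stanton. \emph{Eta invariants of Dirac operators on locally symmetric manifolds.} Invent. Math. 95 (1989), 629--666.

\bibitem{Nic} L. Nicolaescu. \emph{Finite energy Seiberg--Witten moduli spaces on $4$-manifolds bounding Seifert fibrations.} Comm. Anal. Geom. 8 (2000), 1027--1096.

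\bibitem{Ram} M. Ramachandran. \emph{Von Neumann index theorems for manifolds with boundary.} J. Differential Geom. 38 (1993), 315--349.

\bibitem{Roe} J. Roe. \emph{Elliptic operators, topology and asymptotic methods.} Second edition. Pitman Research Notes in Mathematics, 395. Longman, 1998.

\end{thebibliography}
\end{document}
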